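# Counting the solutions of the Harmonic Balance equations for any number of harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the roots of polynomial systems built from the middle coefficients of a power of a Laurent polynomial. We degenerate the underlying variety to a union of coordinate subspaces, whose multiplicities count lattice walks.

As an application, we find the maximal number of isolated complex solutions of the Harmonic Balance equations for $N$ coupled resonators, with all wave-mixing terms retained. The degree of the nonlinearity is arbitrary, and the ansatz may contain any number of consecutive harmonics or consecutive odd harmonics. The answer is $\Delta^N$ for an explicit integer $\Delta$. For cubic resonators and the harmonics $\omega,3\omega,\dots,(2M-1)\omega$ we get $\Delta=5,41,325,2657,\dots$, of which only the first value was known. For one Duffing oscillator whose forcing contains the highest harmonic of the ansatz, the number of solutions is three times a central trinomial coefficient. We also prove the count $5^{MN}$ for $M$ incommensurate frequencies, which was left open in [2].

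## 1. Introduction

Harmonic Balance approximates a periodic motion by a finite Fourier series and so replaces a differential equation by a polynomial system [10, 11]. The number of complex solutions of this system bounds the number of approximate stationary states. It is also the number of paths that an optimal homotopy must track. The method becomes more accurate as harmonics are added, but exact counts have been confined to the first step of the approximation. In this article we allow arbitrarily many harmonics.

For one harmonic, Breiding, Michałek, Monin and Telen [3] proved that $N$ coupled Duffing oscillators have $5^N$ solutions, and they left more harmonics for later work. Borovik, Breiding, del Pino, Michałek and Zilberberg [2] extended this to $(4n-3)^N$ for nonlinearities of degree $2n-1$. They also studied $M$ incommensurate frequencies, where no resonant wave mixing occurs. There they proved the lower bound $5^{MN}$, with equality for $N=1$, $M=2$. Further instances are computed in [1], and small systems with commensurate harmonics are solved in [7]. For several commensurate harmonics we know of no earlier formula.

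Our main result is Theorem 5.1. Let $d$ be the degree of the nonlinearity and $m$ the number of Fourier coefficients of one resonator. Thus $m=2M+1$ for the harmonics $0,\omega,\dots,M\omega$, and $m=2M$ for $\omega,3\omega,\dots,(2M-1)\omega$, in which case $d$ is odd. For $0\le r\le m-1$ put

$$g_r:=\#\Big\{\mathbf c\in\{0,\dots,d-1\}^r\ :\ \big|2(c_1+\dots+c_r)-(d-1)r\big|\le (d+1)(m-1-r)\Big\},$$

and define

$$\Delta:=1+(d-1)(g_0+\dots+g_{m-1}),\qquad \delta:=d\,g_{m-1}.\tag{1.1}$$

For $d=3$, the number $g_r$ counts the walks with $r$ steps from $\{-1,0,1\}$ that end within distance $2(m-1-r)$ of the origin. The theorem says that **a network of $N$ resonators has at most $\Delta^N$ isolated solutions, and exactly $\Delta^N$ under a general parametric drive**.

We also treat more special drives. A single resonator without parametric drive has exactly $\delta$ solutions whenever its forcing contains the highest harmonic of the ansatz (Theorem 5.2). General networks without parametric drive still attain $\Delta^N$ up to a factor polynomial in $N$ (Theorem 5.3). Finally, Theorem 6.1 proves the count $5^{MN}$ for all $M$ and $N$.

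The proofs in [2, 3] use Khovanskii bases to reach a toric variety. We instead degenerate the graph of the nonlinearity to its cone at infinity. An argument with Newton polygons shows that this cone is a union of coordinate subspaces. The symmetry under time translation then determines all multiplicities.

Two known ideas guide this approach. Rescaled graphs of gradients tend to unions of conormal varieties; see [12], and see [13] for a related way of counting critical points. Comparing multidegrees before and after a degeneration is the method of [9]. A different counting problem for powers of Laurent polynomials is solved in [5].

### Outline

Sections 2 and 3 are algebraic. Section 2 describes the truncated power map at infinity, and Section 3 computes the degeneration and derives two root counts. Section 4 sets up the Harmonic Balance equations. We count their solutions in Section 5 for commensurate frequencies and in Section 6 for incommensurate ones.

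### Notation

Solutions are complex and are counted with multiplicity. "General" means outside a proper algebraic subset. Laurent polynomials may have exponents in $\frac12\mathbb Z$. We write $[X]_k$ for the coefficient of $z^k$ in $X$, and $\operatorname{ord}X$ and $\deg X$ for its smallest and largest exponent.

## 2. Powers of Laurent polynomials

Fix integers $d,m\ge2$ such that $(d-1)(m-1)$ is even, and set

$$h:=\tfrac{m-1}2,\qquad A:=\{-h,-h+1,\dots,h\},\qquad A_+:=\{i\in A: i>h/d\}.$$

Let $V\cong\mathbb C^m$ be the space of Laurent polynomials $X=\sum_{k\in A}x_kz^k$. Let $P$ be the projection that deletes all terms with exponents outside $A$. The *truncated power map* is

$$G:V\to V,\qquad G(X):=P(X^d).$$

By the parity assumption, all exponents of $X^d$ lie in $h+\mathbb Z$.

**Definition 2.1.** A map $\Phi=G+\Psi:V\to V$ is *admissible* if each $[\Psi(X)]_k$ is a linear combination of monomials $x_{k_1}\cdots x_{k_j}$ with $1\le j<d$ and $k_1+\dots+k_j=k$.

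For instance, $X\mapsto P(F(X))$ is admissible for every monic polynomial $F$ of degree $d$ with $F(0)=0$. The reflection $z\mapsto z^{-1}$ preserves $G$ and the class of admissible maps.

We first recall that a power cannot have a long gap. This is a form of the classical recurrence for the coefficients of a power [8, §4.7].

**Lemma 2.2.** *Let $0\neq X\in V$. If $X^d=U_-+U_+$ with $U_\pm\ne0$, then*
$$\operatorname{ord}U_+-\deg U_-\le\deg X-\operatorname{ord}X.$$

*Proof.* Suppose not. Put $\theta=z\frac{\partial}{\partial z}$ and $W(U)=X\,\theta U-d\,(\theta X)\,U$. Since $W(X^d)=0$, we have $W(U_-)=-W(U_+)$. The exponents on the left are at most $\deg X+\deg U_-$. Those on the right are at least $\operatorname{ord}X+\operatorname{ord}U_+$, which is larger. Hence both sides vanish. As $W(U)=X^{d+1}\theta(U/X^d)$, both $U_-$ and $U_+$ are constant multiples of $X^d$. This contradicts $\operatorname{ord}U_+>\deg U_-$. ∎

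**Corollary 2.3.** *Let $0\ne X\in V$.*

1. *If $G(X)=0$, then $\operatorname{ord}X>h/d$ or $\deg X<-h/d$.*
2. *If $G(X)\neq0$ and $\deg X>h/d$, then $\deg G(X)>-\deg X$.*

*Proof.* Let $U_+$ be the part of $X^d$ with exponents above $h$, and let $U_-=X^d-U_+$.

If (1) fails, then $\operatorname{ord}X^d\le h$ and $\deg X^d\ge-h$, while no exponent of $X^d$ lies in $A$. So $U_\pm\ne0$ and $\operatorname{ord}U_+-\deg U_-\ge2h+2$. This contradicts Lemma 2.2.

In (2) we have $U_+\neq0$ and $\deg U_-=\deg G(X)$. Lemma 2.2 gives $h+1-\deg G(X)\le\deg X+h$. ∎

### 2.1. Limits at infinity

Let $K$ be the field of complex Puiseux series in $\varepsilon$, and let $O\subset K$ consist of the series of nonnegative valuation. For a Laurent polynomial $X=\sum x_kz^k$ over $K$ and $w\in\mathbb R$, put
$$\nu_w(X):=\min_k\,(\operatorname{val}x_k+kw).$$
The *initial form* $\operatorname{in}_wX$ keeps the terms attaining this minimum and replaces each $x_k$ by its leading coefficient. Initial forms are multiplicative. For $X\neq0$, the function $w\mapsto\nu_w(X)$ is concave and piecewise linear. Its left derivative is $\deg\operatorname{in}_wX$, and its right derivative is $\operatorname{ord}\operatorname{in}_wX$.

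Let $\Phi=G+\Psi$ be admissible with coefficients in $O$, and let $X\in V\otimes K$ satisfy $\nu_w(X)<0$. Definition 2.1 gives $\nu_w(\Psi(X))\ge(d-1)\nu_w(X)>d\nu_w(X)$. Therefore $\nu_w(\Phi(X))\ge d\nu_w(X)$, and

$$G(\operatorname{in}_wX)=\begin{cases}0&\text{if }\nu_w(\Phi(X))>d\nu_w(X),\\ \operatorname{in}_w\Phi(X)&\text{if }\nu_w(\Phi(X))=d\nu_w(X).\end{cases}\tag{2.1}$$

The next lemma increases $w$ until the cancellation in the first case ends.

**Lemma 2.4.** *Let $\beta:[0,\infty)\to(-\infty,0]$ be continuous. Let $X\in V\otimes K$ satisfy $d\nu_0(X)<\beta(0)$ and $\operatorname{ord}\operatorname{in}_0X>h/d$. Assume that $G(\operatorname{in}_uX)=0$ for all $u\geq0$ with $d\nu_u(X)<\beta(u)$. Then there is $w>0$ such that*
$$d\nu_w(X)=\beta(w)\qquad\text{and}\qquad h/d<\deg\operatorname{in}_wX\le\operatorname{ord}\operatorname{in}_0X.$$

*Proof.* Let $[0,w)$ be the maximal interval starting at $0$ on which $d\nu_u(X)<\beta(u)$. By Corollary 2.3(1), at each of its points the two one-sided derivatives of $u\mapsto\nu_u(X)$ are both above $h/d$ or both below $-h/d$. The first alternative holds at $0$. Since the function is piecewise linear, it holds on all of $[0,w)$.

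As $\beta\le0$, it follows that $w$ is finite, and then $d\nu_w(X)=\beta(w)$ by continuity. The left derivative at $w$ exceeds $h/d$. By concavity it is at most the right derivative at $0$. ∎

We use coordinates $x_k,y_k$ for a pair $(X,Y)\in V\times V$. Define $\Lambda_0:=\{0\}\times V$ and, for $i\in A_+$,

$$\begin{aligned}\Lambda_i&:=\{x_k=0\text{ for }k<i,\quad y_k=0\text{ for }k\le-i\},\\ \Lambda_{-i}&:=\{x_k=0\text{ for }k>-i,\quad y_k=0\text{ for }k\ge i\}.\end{aligned}$$

These are coordinate subspaces of dimension $m$, indexed by $I:=\{0\}\cup A_+\cup(-A_+)$. Let $\Lambda$ be their union.

**Proposition 2.5.** *Let $\Phi$ be admissible with coefficients in $O$, let $X\in V\otimes K$, and put $Y=\Phi(X)$. Let $\sigma<0$ satisfy $\sigma\le\nu_0(X)$ and $\sigma\le\nu_0(Y)$. Then the coefficient $(\bar X,\bar Y)$ of $\varepsilon^\sigma$ in $(X,Y)$ lies in $\Lambda$.*

*Proof.* If $\bar X=0$, the pair lies in $\Lambda_0$. Otherwise $\nu_0(X)=\sigma$ and $\nu_0(Y)>d\sigma$, so $G(\bar X)=0$ by (2.1). By Corollary 2.3(1) and reflection, we may assume that $i:=\operatorname{ord}\bar X$ lies in $A_+$.

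Suppose that $(\bar X,\bar Y)\notin\Lambda_i$. Then $\bar Y\ne0$ and $\operatorname{ord}\bar Y\le-i$. So $\beta(u):=\nu_u(Y)$ has $\beta(0)=\sigma$, and all its slopes on $[0,\infty)$ are at most $-i$. In particular $\beta$ is negative there, and (2.1) shows that Lemma 2.4 applies.

At the resulting $w>0$, formula (2.1) gives $G(\operatorname{in}_wX)=\operatorname{in}_wY\neq0$. Moreover, $\deg\operatorname{in}_wX>h/d$ and
$$\deg\operatorname{in}_wY\le-i\le-\deg\operatorname{in}_wX.$$
This contradicts Corollary 2.3(2). ∎

**Example 2.6.** Let $d=3$ and $m=2$. For $X=az^{1/2}+bz^{-1/2}$ we have $G(X)=3ab\,X$. The set $\Lambda$ is a union of three planes. It consists of the linearly dependent pairs $(X,Y)$ with $ab=0$. ◇

## 3. Degeneration and root counting

We begin with two standard tools. Consider a square polynomial system that depends polynomially on a parameter $p$ in an affine space. Call $p_0$ *proper* if, for every parameter $p$ with entries in $O$ and constant term $p_0$, all solutions over $K$ have entries in $O$.

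**Proposition 3.1.**

1. *The number of isolated solutions attains its maximum for general parameters.*
2. *The proper parameters form a Zariski open set. At each of them, all solutions are isolated and their number equals this maximum.*

*Proof.* For (1), see [15, Chapter 7]. For (2), let $Z$ be the scheme of pairs (solution, parameter). Let $\overline Z$ be its closure after the solution space is replaced by projective space. By curve selection, the nonproper parameters form the image of $\overline Z\setminus Z$, which is closed. Over the complement, $Z$ is proper and affine, hence finite. It is then a complete intersection that is finite over a smooth base, hence flat. So its fibers have constant length. ∎

For an affine variety $\Gamma$, the dilates $\varepsilon\Gamma$ with $\varepsilon\in\mathbb C^\times$ extend to a flat family. The fiber over $0$ is defined by the top-degree forms of the ideal of $\Gamma$ [4, Theorem 15.17]. We denote its cycle by $\lim\varepsilon\Gamma$. This cycle has the same dimension and degree as $\Gamma$. Its formation commutes with products, since a fiber product of flat families is flat. Conservation of number [6, Chapters 10 and 11] gives the following statement.

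**(C)** *Let an affine subspace $E$ of complementary dimension meet a component of $\lim\varepsilon\Gamma$ of multiplicity $\mu$ transversally, at a point on no other component. Then exactly $\mu$ points of $E\cap\varepsilon\Gamma$ converge to this point as $\varepsilon\to0$.*

### 3.1. The cone at infinity

From now on, $\Gamma:=\{(X,G(X)):X\in V\}$ is the graph of $G$.

**Theorem 3.2 (The Degeneration Theorem).** *We have $\lim\varepsilon\Gamma=\sum_{i\in I}\mu_i[\Lambda_i]$, where*
$$\mu_0=\delta,\qquad \mu_i=\mu_{-i}=\tfrac12\,(d\,g_{h+i-1}-g_{h+i})\quad\text{for }i\in A_+.$$
*In particular, $\deg\Gamma=\Delta$.*

*Proof.* By curve selection, every point of the special fiber is the limit of $\varepsilon\cdot(X,G(X))$ for some $X\in V\otimes K$. Proposition 2.5 with $\sigma=-1$ shows that this point lies in $\Lambda$. Hence $\lim\varepsilon\Gamma=\sum\mu_i[\Lambda_i]$ for some integers $\mu_i\ge0$. By reflection, $\mu_i=\mu_{-i}$.

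To find these integers, give $x_k$ the degree $(1,k)$ and $y_k$ the degree $(d,k)$. This grading is positive, and the generators $y_k-[X^d]_k$ of the ideal of $\Gamma$ are homogeneous. We use multidegrees [14, §8.5], writing the weight $(a,k)$ as the polynomial $as-k$ in a variable $s$. They have three properties:

- The multidegree is unchanged on passing to an initial ideal.
- It is additive over top-dimensional components, counted with multiplicity.
- For a complete intersection, it is the product of the weights of the equations.

With all products taken over $k\in A$, we obtain

$$\prod_k(ds-k)=\mu_0\prod_k(s-k)+\sum_{i\in A_+}\mu_i\Big(\prod_{k<i}(s-k)\prod_{k\le-i}(ds-k)+\prod_{k>-i}(s-k)\prod_{k\ge i}(ds-k)\Big).\tag{3.1}$$

Fix $j\in A_+$ and put $r=h+j$. Divide (3.1) by $\prod_{k\le j}(s-k)\prod_{k\le-j}(ds-k)$, and add the residues at the points $s\in A_+$ with $s\le j$. No factor $ds-k$ vanishes at these points.

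On the right, only the terms of $\Lambda_i$ with $0<i\le j$ have poles there. Such a term is $\mu_i$ times
$$\frac{\prod_{-j<k\le-i}(ds-k)}{\prod_{i\le k\le j}(s-k)}.$$
All poles of this function are included in our sum, and it behaves like $d^{j-i}/s$ at infinity. So the right side gives $\sum_{i\in A_+,\,i\le j}\mu_id^{j-i}$.

On the left we have $\prod_{k>-j}(ds-k)\big/\prod_{k\le j}(s-k)$. Evaluating its residues at $s=j-l$ gives

$$\sum_{l\ge0,\ d(j-l)>h}(-1)^l\binom rl\binom{d(j-l)+j-1}{r}.\tag{3.2}$$

Consider the vectors $\mathbf c\in\mathbb Z_{\ge0}^r$ with $c_1+\dots+c_r<dj-h$ in which $l$ prescribed entries are at least $d$. There are $\binom{d(j-l)+j-1}{r}$ of them if $d(j-l)>h$, and none otherwise. By inclusion–exclusion, (3.2) equals
$$E_j:=\#\{\mathbf c\in\{0,\dots,d-1\}^{r}:c_1+\dots+c_r<dj-h\}.$$
We use the same definition for all $j\in A$, so that $E_j=0$ for $j\notin A_+$. We have shown that $E_j=\sum_{i\in A_+,\,i\le j}\mu_id^{j-i}$. Hence $\mu_j=E_j-dE_{j-1}$ for $j\in A_+$.

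The inequality defining $g_r$ can be rewritten as
$$dj-h\le c_1+\dots+c_r\le(d-1)r-(dj-h).$$
Replacing each entry $c$ by $d-1-c$ exchanges the two disjoint ways of violating it. Therefore $g_{h+j}=d^{h+j}-2E_j$, which gives the formula for $\mu_j$.

The leading coefficients in (3.1) give $d^m=\mu_0+2dE_h$, so $\mu_0=dg_{m-1}$. Finally, $dg_{r-1}=g_r$ whenever $r\geq1$ and $r-h\notin A_+$. Hence
$$\deg\Gamma=\sum_{i\in I}\mu_i=dg_{m-1}+\sum_{r=1}^{m-1}(dg_{r-1}-g_r)=1+(d-1)\sum_{r=0}^{m-1}g_r.\qquad∎$$

**Example 3.3.** For $d=3$ and $m=6$ we have $(g_0,\dots,g_5)=(1,3,9,27,71,51)$. Thus $\mu_0=153$, $\mu_{\pm3/2}=5$ and $\mu_{\pm5/2}=81$, which add up to $\Delta=325$. ◇

**Corollary 3.4.** *For fixed $d$ and $m\to\infty$,*
$$\delta\sim d^m\sqrt{\frac{6}{\pi(d^2-1)m}},\qquad \Delta\sim\frac{2d}{d-1}\,\delta.$$

*Proof.* The uniform distribution on $\{0,\dots,d-1\}$ has variance $(d^2-1)/12$, so the first formula is the local central limit theorem. The inequality defining $g_{m-1-b}$ allows $(d+1)b+1$ central values of the sum. Hence $g_{m-1-b}/g_{m-1}\to((d+1)b+1)d^{-b}$ for fixed $b$. The same theorem bounds this ratio by a constant times $(b+1)^{3/2}d^{-b}$, uniformly in $m$. We may therefore sum over $b$, and the limits add up to $2d^2/(d-1)^2$. ∎

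### 3.2. Two root counts

Let $\Phi_1,\dots,\Phi_N$ be admissible, let $\mathbf B,\mathbf L:V^N\to V^N$ be linear, and let $\mathbf f\in V^N$. Consider the following system in the unknown $\mathbf X=(X_1,\dots,X_N)$:

$$\mathbf B\big(\Phi_1(X_1),\dots,\Phi_N(X_N)\big)+\mathbf L\mathbf X=\mathbf f.\tag{3.3}$$

For $\mathbf i\in I^N$ write $\Lambda_{\mathbf i}=\Lambda_{i_1}\times\dots\times\Lambda_{i_N}$. We call $(\mathbf B,\mathbf L)$ *transversal* if the map $(\mathbf X,\mathbf Y)\mapsto\mathbf B\mathbf Y+\mathbf L\mathbf X$ is injective on every $\Lambda_{\mathbf i}$. This is the nonvanishing of an explicit list of maximal minors of the matrix $(\mathbf L\ \ \mathbf B)$.

**Theorem 3.5.** *The system (3.3) has at most $\Delta^N$ isolated solutions. If $(\mathbf B,\mathbf L)$ is transversal, it has exactly $\Delta^N$ solutions, for all admissible $\Phi_l$ and all $\mathbf f$.*

*Proof.* The parameters are $\mathbf B$, $\mathbf L$, $\mathbf f$ and the coefficients of the maps $\Phi_l-G$. We show that a parameter whose pair $(\mathbf B_0,\mathbf L_0)$ is transversal is proper.

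Otherwise there is a solution $\mathbf X$ over $K$ of negative valuation, for a parameter over $O$ with the given constant term. Put $Y_l=\Phi_l(X_l)$, and let $\sigma<0$ be the minimum of all $\nu_0(X_l)$ and $\nu_0(Y_l)$. The coefficient $(\bar{\mathbf X},\bar{\mathbf Y})$ of $\varepsilon^\sigma$ is nonzero. By Proposition 2.5 it lies in some $\Lambda_{\mathbf i}$. By (3.3) it satisfies $\mathbf B_0\bar{\mathbf Y}+\mathbf L_0\bar{\mathbf X}=0$. This contradicts transversality.

By Proposition 3.1, every transversal system has the maximal number of solutions. To find this number, take $\Phi_l=G$ and let $\mathbf B,\mathbf L,\mathbf f$ be general. The system is then transversal and describes a general linear section of $\Gamma^N$. By Theorem 3.2 it has $\deg(\Gamma^N)=\Delta^N$ solutions. ∎

The second count concerns systems in which only $\Lambda_0$ contributes.

**Theorem 3.6.** *Let $\Phi$ be admissible, and let $f\in V$ satisfy $[f]_h[f]_{-h}\neq0$. Let $\lambda$ be a Laurent polynomial with integer exponents in $[-b,b]$, where $0\le b<(d-1)h/d$. Then the system*
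$$\Phi(X)+P(\lambda X)=f$$
*has exactly $\delta$ solutions. If $b=(d-1)h/d$, the same holds for $\lambda$ in a Zariski open neighborhood of $0$.*

*Proof.* We show that $(\Phi,\lambda,f)$ is proper, taking $\lambda=0$ in the borderline case. Pass to parameters over $O$ with these constant terms, and suppose that $X$ is a solution with $\nu_0(X)<0$. For every $w\ge0$ with $d\nu_w(X)\le-hw$ we have $\nu_w(X)<0$ and
$$\nu_w(\lambda X)-d\nu_w(X)\ge\nu_0(\lambda)-bw-(d-1)\nu_w(X)>0.$$
The last inequality is clear for $w=0$. For $w>0$, the middle expression is at least $\nu_0(\lambda)+\big(\frac{d-1}dh-b\big)w$. Both summands are nonnegative, and one of them is positive.

For such $w$, formula (2.1) therefore holds with $f$ in place of $\Phi(X)$. We have $\nu_w(f)=-hw$, and for $w>0$ the form $\operatorname{in}_wf$ is a multiple of $z^{-h}$. In particular $G(\operatorname{in}_0X)=0$, and after a reflection $\operatorname{ord}\operatorname{in}_0X>h/d$. Lemma 2.4 with $\beta(u)=-hu$ gives $w>0$ such that $\deg\operatorname{in}_wX>h/d$ and
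$$\deg G(\operatorname{in}_wX)=-h\le-\deg\operatorname{in}_wX.$$
This contradicts Corollary 2.3(2).

By Proposition 3.1, it remains to count the finitely many solutions of $G(X)=f$. After scaling by $\varepsilon^{(d-1)/d}$, they give all points of $\varepsilon\Gamma\cap\{Y=f\}$. These points converge to $(0,f)$. The point $(0,f)$ lies on $\Lambda_0$ and on no other $\Lambda_i$, and $\{Y=f\}$ is transversal to $\Lambda_0$. By (C), the number of solutions is $\mu_0=\delta$. ∎

## 4. Nonlinear resonators and Harmonic Balance

We consider $N$ coupled resonators governed by

$$\ddot X_l+\gamma_l\dot X_l+\big(\kappa_l+\lambda_l(t)\big)X_l+F_l(X_l)+\sum_{j\ne l}J_{l,j}X_j=f_l(t),\qquad l=1,\dots,N.\tag{4.1}$$

Here $\gamma_l$ is the damping, $\kappa_l$ the stiffness and $J$ the coupling matrix. The restoring force $F_l$ is a polynomial of degree $d$ with $F_l(0)=0$ and leading coefficient $\alpha_l\neq0$. The *parametric drive* $\lambda_l$ and the *forcing* $f_l$ are periodic. In [2], the drive is a multiple of $\cos2\omega t$.

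### 4.1. The ansatz

We use either of the two standard truncations of the Fourier series of $X_l$.

- The *full ansatz* has the frequencies $0,\omega,\dots,M\omega$. We set $m=2M+1$ and $\Omega=\omega$.
- The *odd ansatz* has the frequencies $\omega,3\omega,\dots,(2M-1)\omega$. It is used when $F_l$ is odd, $\lambda_l$ has only even harmonics and $f_l$ has only odd ones. We set $m=2M$ and $\Omega=2\omega$.

In both cases $(d-1)(m-1)$ is even. With $z^k=\exp(\mathrm ik\Omega t)$, the ansatz says exactly that $X_l\in V$. The coefficients of $X_l$ are related to the usual cosine and sine amplitudes by an invertible linear map.

### 4.2. The polynomial system

Harmonic Balance requires the two sides of (4.1) to agree at every frequency of the ansatz. Let $D_l$ be the diagonal map $z^k\mapsto(\kappa_l-k^2\Omega^2+\mathrm ik\Omega\gamma_l)z^k$. We obtain $mN$ equations in $mN$ unknowns:

$$P\big(F_l(X_l)\big)+D_lX_l+P(\lambda_lX_l)+\sum_{j\ne l}J_{l,j}X_j=f_l,\qquad l=1,\dots,N.\tag{4.2}$$

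We may assume that $f_l\in V$ and that $\lambda_l$ has integer exponents in $[-2h,2h]$, because higher harmonics do not enter. Real physical parameters are Zariski dense among the complex ones. So statements about general parameters also hold for general real parameters.

The system (4.2) has the form (3.3). Here $\Phi_l(X)=P(F_l(X))/\alpha_l$, the map $\mathbf B$ multiplies the $l$-th component by $\alpha_l$, and $\mathbf L$ collects the remaining terms on the left.

## 5. Algebraic degree of coupled resonators: higher harmonics

Fix one of the two truncations, and let $\Delta$ and $\delta$ be as in (1.1).

**Theorem 5.1.** *For all $N$, $d$ and $M$ and all values of the parameters, the system (4.2) has at most $\Delta^N$ isolated solutions. For arbitrary fixed values of the other parameters and general parametric drives $\lambda_1,\dots,\lambda_N$, it has exactly $\Delta^N$ solutions. These are distinct if the forcing is also general.*

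For the odd ansatz with $M=1$ and $d=2n-1$ we have $g_0=g_1=1$. We recover the count $(4n-3)^N$ of [2].

**Theorem 5.2.** *Let $N=1$, and assume that the forcing contains the highest harmonic of the ansatz, that is, $[f_1]_h[f_1]_{-h}\neq0$.*

1. *Without parametric drive, (4.2) has exactly $\delta$ solutions, for all values of the other parameters.*
2. *For the odd ansatz with $M\ge2$, the same holds with the drive $c\cos2\omega t$ for every $c$. If $(M,d)=(2,3)$, finitely many values of $c$ may have to be excluded.*

*Proof.* Divide by $\alpha_1$, absorb $D_1$ into the admissible map, and apply Theorem 3.6. In (1) take $b=0$. In (2) take $b=1$. Then $(d-1)h/d\ge1$, with equality only for $(M,d)=(2,3)$. ∎

One might now expect $\delta^N$ solutions for networks without parametric drive. In fact, coupling alone restores the growth rate $\Delta$.

**Theorem 5.3.** *Let $J$ be a general symmetric coupling matrix, and let the $F_l$ and $f_l$ be general. Let the parametric drives be zero, or general multiples of $\cos2\omega t$. Then the number $S_N$ of isolated solutions of (4.2) satisfies*
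$$\frac{\delta}{\Delta}\cdot\frac{\Delta^N}{(N+1)^{|A_+|}}\le S_N\le\Delta^N.$$
*In particular, $S_N^{1/N}\to\Delta$ as $N\to\infty$.*

**Example 5.4.** For Duffing resonators ($d=3$), the number $g_{m-1}$ is the constant term of $(z^{-1}+1+z)^{m-1}$. The first counts are as follows.

| Harmonics | $m$ | Bézout bound $3^m$ | $\Delta$ | $\delta$ |
|---|---|---|---|---|
| 1 | 2 | 9 | 5 | 3 |
| 0, 1 | 3 | 27 | 15 | 9 |
| 1, 3 | 4 | 81 | 41 | 21 |
| 0, 1, 2 | 5 | 243 | 115 | 57 |
| 1, 3, 5 | 6 | 729 | 325 | 153 |
| 0, 1, 2, 3 | 7 | 2187 | 927 | 423 |
| 1, 3, 5, 7 | 8 | 6561 | 2657 | 1179 |

◇

For the two remaining proofs we make transversality explicit. Given $\mathbf i\in I^N$, put
$$T_l:=\begin{cases}\{k\in A:k\ge i_l\}&\text{if }i_l>0,\\ \emptyset&\text{if }i_l=0,\\ \{k\in A:k\le i_l\}&\text{if }i_l<0.\end{cases}$$
Then $\Lambda_{\mathbf i}$ is defined by $[X_l]_k=0$ for $k\notin T_l$ and $[Y_l]_k=0$ for $k\in-T_l$. Let $\mathbf L_{\mathbf i}$ be the square submatrix of $\mathbf L$ with columns $(l,k)$ for $k\in T_l$ and rows $(l,k)$ for $k\in-T_l$. Since $\mathbf B$ is diagonal and invertible, the map $\mathbf B\mathbf Y+\mathbf L\mathbf X$ is injective on $\Lambda_{\mathbf i}$ exactly when $\det\mathbf L_{\mathbf i}\ne0$. The empty determinant is $1$.

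### 5.1. Proof of Theorem 5.1

The upper bound is Theorem 3.5. For equality, it suffices to show that each $\det\mathbf L_{\mathbf i}$ is a nonzero polynomial in the coefficients of the drives.

Choose $\lambda_l=cz^{-h-i_l}$ if $i_l>0$, choose $\lambda_l=cz^{h-i_l}$ if $i_l<0$, and choose $\lambda_l=0$ otherwise. These exponents are integers in $[-2h,2h]$, and adding them maps $T_l$ bijectively onto $-T_l$. Hence $\mathbf L_{\mathbf i}$ is $c$ times a permutation matrix plus a matrix independent of $c$. It is invertible for large $c$.

So general drives give a transversal pair, and Theorem 3.5 yields $\Delta^N$ solutions. These form the fiber over $\mathbf f$ of a polynomial map $V^N\to V^N$. By generic smoothness, a general fiber is reduced. ∎

**Remark 5.5.** Theorem 5.1 includes the case $J=0$. Solving $N$ single resonators with general drive and forcing therefore gives a start system with exactly $\Delta^N$ regular solutions. The resulting parameter homotopy is optimal for the family (4.2). For $M=1$, homotopies for these equations are studied in [3].

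### 5.2. Lower bound for Theorem 5.3

The upper bound follows from Theorem 5.1. For the lower bound, Proposition 3.1(1) lets us specialize to $\lambda_l=0$ and $F_l(X)=\varepsilon^{1-d}X^d$, with $\varepsilon\neq0$ small. Then (4.2) describes the intersection of $\varepsilon\Gamma^N$ with the fixed affine space $E=\{\mathbf Y+\mathbf L\mathbf X=\mathbf f\}$.

Call $\mathbf i\in I^N$ *balanced* if each $i\in A_+$ occurs in it as often as $-i$. The map $\mathbf L$ now preserves each frequency $k$, so $\mathbf L_{\mathbf i}$ splits into blocks. The block of $k$ has columns $\{l:k\in T_l\}$ and rows $\{l:-k\in T_l\}$. These sets are disjoint, and they have equal size when $\mathbf i$ is balanced. The block is then a square submatrix of $J$ with independent entries, hence invertible.

For balanced $\mathbf i$, the map $\mathbf Y+\mathbf L\mathbf X$ is therefore an isomorphism $\Lambda_{\mathbf i}\to V^N$. As $\mathbf f$ is general, $E$ meets $\Lambda_{\mathbf i}$ transversally at a point on no other component. By (C), this point accounts for $\mu_{i_1}\cdots\mu_{i_N}$ solutions. Summing over balanced $\mathbf i$ gives $S_N\ge C_N$, where $C_N$ is the constant term of $Q^N$ and
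$$Q:=\delta+\sum_{i\in A_+}\mu_i\,(u_i+u_i^{-1}).$$

For even $N$, the symmetry of $Q$ shows that $C_N$ is the sum of the squares of the coefficients of $Q^{N/2}$. There are at most $(N+1)^{|A_+|}$ nonzero coefficients, and they add up to $\Delta^{N/2}$. The Cauchy–Schwarz inequality gives $C_N\ge\Delta^N/(N+1)^{|A_+|}$. For odd $N$ we use $C_N\ge\delta\,C_{N-1}$. ∎

## 6. Incommensurate frequencies

We now turn to the model of [2, Section 6], with $N$ cubic resonators and $M$ incommensurate frequencies. Resonator $l$ has amplitudes $u_{k,l},v_{k,l}$ at the $k$-th frequency. In this section $d=3$ and $m=2$, as in Example 2.6. Put
$$X_{k,l}:=a_{k,l}z^{1/2}+b_{k,l}z^{-1/2},\qquad a_{k,l}:=u_{k,l}+\mathrm iv_{k,l},\qquad b_{k,l}:=u_{k,l}-\mathrm iv_{k,l},$$
and define
$$R_{k,l}:=a_{k,l}b_{k,l}=u_{k,l}^2+v_{k,l}^2,\qquad\rho_{k,l}:=R_{k,l}+s\sum_{j\ne k}R_{j,l}.$$
After division by the leading coefficients, the equations are the case $s=2$ of

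$$(\rho_{k,1}X_{k,1},\dots,\rho_{k,N}X_{k,N})+\mathbf L_k(X_{k,1},\dots,X_{k,N})=\mathbf f_k,\qquad k=1,\dots,M.\tag{6.1}$$

The map $\mathbf L_k:V^N\to V^N$ contains the linear terms and the coupling at the $k$-th frequency.

**Theorem 6.1.** *Let $s=2$. If every pair $(\mathrm{Id},\mathbf L_k)$ is transversal, then (6.1) has exactly $5^{MN}$ solutions. In particular, the lower bound of [2, Proposition 6.1] is the exact count for all $M$ and $N$.*

*Proof.* Regard $s$ as the only parameter. For $s=0$ we have $\rho_{k,l}X_{k,l}=\frac13G(X_{k,l})$. So (6.1) splits into $M$ independent transversal systems of the form (3.3), and by Theorem 3.5 it has $(5^N)^M$ solutions. By Proposition 3.1, it suffices to show that $s_0=0$ and $s_0=2$ are proper.

Let $s\in O$ have constant term $s_0$, and suppose that a solution over $K$ has $\sigma:=\min\nu_0(X_{k,l})<0$. By (6.1), the elements $Y_{k,l}:=\rho_{k,l}X_{k,l}$ satisfy $\nu_0(Y_{k,l})\ge\sigma$. Let $\bar X_{k,l},\bar Y_{k,l}$ be the coefficients of $\varepsilon^\sigma$, and let $\bar R_{k,l},\bar\rho_{k,l}$ be the coefficients of $\varepsilon^{2\sigma}$. The product $\rho_{k,l}R_{k,l}=a_{k,l}\cdot\rho_{k,l}b_{k,l}$ has valuation at least $2\sigma>4\sigma$. Hence $\bar\rho_{k,l}\bar R_{k,l}=0$.

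Fix $l$, and suppose that exactly $q\ge1$ of the numbers $\bar R_{k,l}$ are nonzero. They form a vector in the kernel of the $q\times q$ matrix with $1$ on the diagonal and $s_0$ elsewhere. But this matrix has determinant $(1-s_0)^{q-1}(1+(q-1)s_0)\ne0$. So all $\bar R_{k,l}$ vanish.

Since $X_{k,l}$ and $Y_{k,l}$ are linearly dependent, so are $\bar X_{k,l}$ and $\bar Y_{k,l}$. By Example 2.6, every pair $(\bar X_{k,l},\bar Y_{k,l})$ lies in $\Lambda$. Choose $k$ with $\bar{\mathbf X}_k\ne0$. Then (6.1) gives $\bar{\mathbf Y}_k+\mathbf L_k\bar{\mathbf X}_k=0$, which contradicts transversality.

It remains to check that the general system of [2] is transversal. For one resonator, its linear part at each frequency has the form $(u,v)\mapsto(\xi u+cv,\,-cu+\eta v)$. In the coordinates $a,b$, both off-diagonal entries equal $(\xi-\eta)/2$. So transversality holds for uncoupled resonators with $\xi\ne\eta$. Being an open condition, it holds for general coefficients and couplings. ∎

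## 7. Summary and outlook

We have determined the sharp bound on the number of isolated complex solutions of the Harmonic Balance equations (4.2), for any number of resonators, any degree of nonlinearity and any number of harmonics. By Corollary 3.4, this bound is smaller than Bézout's by a factor of order $\sqrt m$ per resonator. Resonant wave mixing thus changes the exponential growth rate. A cubic resonator has on the order of $9^M/\sqrt M$ solutions for $M$ commensurate harmonics, against $5^M$ for incommensurate frequencies.

Three questions remain open. For one resonator with purely sinusoidal forcing, no parametric drive and $M>1$, our results give only the upper bound $\delta$. For networks without parametric drive, Theorem 5.3 gives the growth rate but not the exact number. Finally, we do not know how many of the $\Delta^N$ solutions can be real when $M>1$.

## References

[1] B. Betti and V. Borovik. The SagbiHomotopy.jl package for solving polynomial systems. arXiv:2506.06264.

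[2] V. Borovik, P. Breiding, J. del Pino, M. Michałek and O. Zilberberg. Khovanskii bases for semimixed systems of polynomial equations – a case of approximating stationary nonlinear Newtonian dynamics. arXiv:2306.07897.

[3] P. Breiding, M. Michałek, L. Monin and S. Telen. The algebraic degree of coupled oscillators. *Adv. Math.* 480 (2025), 110492.

[4] D. Eisenbud. *Commutative Algebra with a View Toward Algebraic Geometry.* Springer, 1995.

[5] D. Erman, G. G. Smith and A. Várilly-Alvarado. Laurent polynomials and Eulerian numbers. arXiv:0908.2609.

[6] W. Fulton. *Intersection Theory.* Second edition, Springer, 1998.

[7] A. Grolet and F. Thouverez. Computing multiple periodic solutions of nonlinear vibration problems using the harmonic balance method and Groebner bases. *Mech. Syst. Signal Process.* 52–53 (2015), 529–547.

[8] D. E. Knuth. *The Art of Computer Programming, Vol. 2.* Third edition, Addison-Wesley, 1997.

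[9] A. Knutson and E. Miller. Gröbner geometry of Schubert polynomials. *Ann. of Math.* 161 (2005), 1245–1318.

[10] J. Košata, J. del Pino, T. L. Heugel and O. Zilberberg. HarmonicBalance.jl: A Julia suite for nonlinear dynamics using harmonic balance. *SciPost Phys. Codebases* 6 (2022).

[11] M. Krack and J. Gross. *Harmonic Balance for Nonlinear Vibration Problems.* Springer, 2019.

[12] X. Liao. An approach to Lagrangian specialisation through MacPherson's graph construction. arXiv:1808.09606.

[13] L. G. Maxim, J. I. Rodriguez and B. Wang. A Morse theoretic approach to non-isolated singularities and applications to optimization. arXiv:2002.00406.

[14] E. Miller and B. Sturmfels. *Combinatorial Commutative Algebra.* Springer, 2005.

[15] A. J. Sommese and C. W. Wampler. *The Numerical Solution of Systems of Polynomials Arising in Engineering and Science.* World Scientific, 2005.
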